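# Subelliptic manifolds need not be elliptic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a non-projective two-dimensional complex torus. We show that the complement of a point in $T\times\mathbb C$ has a dominating family of four sprays but no dominating spray. So Forstnerič's subellipticity is strictly weaker than Gromov's ellipticity, in contrast with the algebraic category. We also construct a weakly subelliptic threefold that is not subelliptic. Both obstructions come from Hartogs extension, following an idea of Andrist, Shcherbina and Wold.

## 1. Introduction

All vector bundles, sections and maps are holomorphic unless stated otherwise. A *spray* on a complex manifold $X$ is a vector bundle $\pi\colon E\to X$ with a map $s\colon E\to X$ such that $s(0_x)=x$ for all $x$. A finite family of sprays $(E_i,\pi_i,s_i)$ *dominates at $x$* if
$$\sum_i (ds_i)_{0_x}(E_{i,x})=T_xX .$$
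Following [F2, Definition 5.6.13], $X$ is called

- *elliptic* if a single spray dominates at every point (Gromov [G]);
- *subelliptic* if a finite family of sprays dominates at every point (Forstnerič [F1]);
- *weakly subelliptic* if for every compact subset some finite family dominates at all of its points.

These are the classical geometric sufficient conditions for the Oka principle [F2, Corollary 5.6.14]:
$$\text{elliptic}\ \Longrightarrow\ \text{subelliptic}\ \Longrightarrow\ \text{weakly subelliptic}\ \Longrightarrow\ \text{Oka}.\tag{1}$$
Whether every subelliptic manifold is elliptic has been unknown since the notion was introduced in 2002. See the introduction of [FL] for a recent account.

### Previous results

The answer is positive in the following cases.

- All the spray bundles are trivial, so that the sprays can be composed [F1].
- The manifold and the sprays are algebraic (Kaliman and Zaidenberg [KZ]).
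- The manifold is Stein (Gromov [G]), projective (Forstnerič and Lárusson [FL]) or, more generally, weakly pseudoconvex with a positive line bundle (Kusakabe and Matsumura [KM]). Here all four conditions in (1) are equivalent.

In the negative direction, Andrist, Shcherbina and Wold [ASW] considered a compact holomorphically convex set with infinitely many accumulation points in a Stein manifold of dimension at least three. They proved that its complement is not elliptic. Kusakabe [K1] showed that such complements are not even weakly subelliptic, and that some of them are Oka. So the last implication in (1) is strict.

Further non-elliptic Oka manifolds were found recently. They include compact Kähler ones [KM] and the complement of a closed ball in $\mathbb C^2$ [K2]. To my knowledge, no non-elliptic manifold has been shown to be subelliptic, or even weakly subelliptic.

### New results

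**Theorem A.** *Let $T$ be a non-projective compact complex torus of dimension two. The following manifolds are subelliptic but not elliptic:*

1. *$(T\times\mathbb C^{n-2})\setminus K$, for every $n\ge3$ and every nonempty finite set $K$;*
2. *$(T\times T)\setminus\{0\}$.*

**Theorem B.** *Let $T$ be a non-projective compact complex torus of dimension two that contains a one-dimensional subtorus $D$. For $j\in\mathbb N=\{1,2,\dots\}$ let $S_j\subset D$ be a set of $j$ points, and put*
$$S=\bigcup_{j\in\mathbb N}S_j\times\{j\},\qquad X=(T\times\mathbb C)\setminus S .$$
*Then $X\times\mathbb C^{n-3}$ is weakly subelliptic but not subelliptic, for every $n\geq 3$.*

An explicit torus satisfying both hypotheses is given in Section 2. Together with Kusakabe's examples [K1], the two theorems give the following.

**Corollary.** *In every dimension $n\ge3$, none of the three implications in (1) can be reversed.*

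The negative half of Theorem A is a case of a general obstruction. Let $G$ be a connected commutative complex Lie group. Write $\operatorname{Per}(G)$ for the group of all $h\in G$ such that $f(\,\cdot+h)=f$ for every meromorphic function $f$ on $G$.

**Theorem C.** *Let $K\subset G$ be a closed analytic subset of codimension at least two. If $G\setminus K$ is elliptic, then $K+\operatorname{Per}(G)=K$.*

### Method and credits

The idea of [ASW] is to extend a spray across the removed set by the Hartogs phenomenon, and then to show that the original spray must hit that set. In its original form this says nothing about discrete sets, because the extension may degenerate exactly at the removed points. Indeed $\mathbb C^n\setminus\{0\}$ is elliptic. We get past this in two ways.

For Theorem B we extend the bundle and the spray as in [ASW]. We then bound the number of isolated degenerate points on each fibre $T\times\{j\}$ by an Euler characteristic.

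For Theorem C we encode the sets $s(E_x)-x$ by meromorphic functions of $x$, and extend those functions instead. The Taylor coefficients of $s(v)-x$ were used in [KM] to treat blown-up tori, and Levi's extension theorem was applied to sprays in [K2].

The sprays themselves come from Gromov's device of stopping a flow along the orbits that meet the removed set [G]. Here those orbits cannot be cut out by sections of line bundles, so we use Serre's rank-two bundles.

### Classical results used

Besides Serre duality and Riemann–Roch for line bundles, we use the following.

**(H1)** Holomorphic and meromorphic functions on a complex manifold extend across closed analytic subsets of codimension at least two (Hartogs, Levi; see [S2]).

**(H2)** Let $S$ be a closed discrete subset of a complex manifold $Y$ of dimension at least three. Every vector bundle on $Y\setminus S$ extends to a coherent analytic sheaf on $Y$ (Trautmann, Frisch–Guenot [FG], Siu [S1]; compare [ASW]).

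**(K)** A compact complex surface that has a line bundle with $c_1^2>0$ is projective (Kodaira; see [BHPV, Chapter IV]).

**(Gr)** If $T$ is a compact complex manifold and $\mathcal F$ is a coherent sheaf on $T\times\mathbb C$ that is flat over $\mathbb C$, then $\chi(\mathcal F|_{T\times\{z\}})$ is independent of $z$ (Grauert; see [BS, Chapter III]).

## 2. Non-projective two-dimensional tori

From now on $T=\mathbb C^2/\Lambda$ is a non-projective compact torus.

**Example.** Let $\Lambda$ be generated by $(1,0)$, $(i,0)$, $(0,1)$ and $(\sqrt2,i)$. The first coordinate axis gives a subtorus $D\cong\mathbb C/\mathbb Z[i]$.

If this torus were projective, Poincaré's reducibility theorem would give a line $\{(cw,w):w\in\mathbb C\}$ meeting $\Lambda$ in a subgroup of rank two. Then $(cm,m)$ and $(cmi,mi)$ would lie in $\Lambda$ for some integer $m\ge1$. This gives $c\in\mathbb Q(i)$ and $ci-\sqrt2\in\mathbb Q(i)$, which is impossible. So the torus is not projective.

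**Lemma 2.1.** *If $T$ contains a compact curve, then it contains a unique one-dimensional subtorus $D$, and the irreducible compact curves in $T$ are exactly the cosets of $D$. In all cases, $\operatorname{Per}(T\times G')$ is infinite for every connected commutative complex Lie group $G'$.*

*Proof.* An irreducible curve $\Gamma\subset T$ satisfies $\Gamma^2\ge0$, since it can be moved by translations. By (K), $\Gamma^2=0$. By adjunction $\Gamma$ has arithmetic genus one. As $T$ contains no rational curves, $\Gamma$ is a smooth elliptic curve, hence a coset of a subtorus $D$.

Suppose an irreducible curve $\Gamma'$ is not a coset of $D$. Then it maps onto $T/D$, so $\Gamma'\cdot D>0$ and $(\Gamma'+D)^2>0$. This contradicts (K).

Put $H=D$ if $T$ contains a curve, and $H=T$ otherwise. A meromorphic function on $T$ has no poles on a general coset of $H$, so it is $H$-invariant. Restricting meromorphic functions on $T\times G'$ to general slices $T\times\{g\}$ gives $H\times\{0\}\subset\operatorname{Per}(T\times G')$. ∎

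The next lemma is Serre's construction. For its use on non-algebraic tori, see [EF].

**Lemma 2.2.** *Every finite set $F\subset T$ is the zero set of a section of a rank-two vector bundle on $T$.*

*Proof.* Choose a nontrivial line bundle $L\in\operatorname{Pic}^0(T)$. A nonzero effective divisor on a compact Kähler manifold is not homologous to zero, so $H^0(T,L)=0$. By Serre duality, $H^2(T,L^{-1})=0$.

Let $U$ be a disjoint union of small bidiscs centred at the points of $F$, each with coordinates $(w_1,w_2)$. Trivialize $L$ on $U$. On $U\setminus F$ we have the exact sequence
$$0\to\mathcal O\to\mathcal O^2\to L\to0,\qquad 1\mapsto(w_1,w_2),\qquad (a,b)\mapsto w_1b-w_2a.\tag{2}$$
It defines a class in $H^1(U\setminus F,L^{-1})$. Since $H^1(U,L^{-1})=0$ and $H^2(T,L^{-1})=0$, the Mayer–Vietoris sequence shows that this class comes from $H^1(T\setminus F,L^{-1})$.

So there is an exact sequence of vector bundles $0\to\mathcal O\to V\to L\to0$ on $T\setminus F$ whose restriction to $U\setminus F$ is equivalent to (2). Use this equivalence to glue $V$ to $\mathcal O_U^2$. The image of $1\in\mathcal O$ has no zeros on $T\setminus F$, and it extends over $U$ as $(w_1,w_2)$. ∎

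For a torsion-free coherent sheaf $\mathcal G$ on $T$, let $\operatorname{Sing}\mathcal G$ be the finite set where it is not locally free. The double dual $\mathcal G^{**}$ is locally free, and $\mathcal G^{**}/\mathcal G$ has support $\operatorname{Sing}\mathcal G$. Hence
$$\chi(\mathcal G)\le\chi(\mathcal G^{**})-\#\operatorname{Sing}\mathcal G.\tag{3}$$
Part (a) below follows from an inequality of Bănică and Le Potier [BL]. We include the short direct proof.

**Lemma 2.3.** *Let $\mathcal G$ be a torsion-free coherent sheaf on $T$.*

*(a) $\chi(\mathcal G)\le0$.*

*(b) Let $\lambda$ be a section of $\mathcal G$. Let $Z$ be the union of $\operatorname{Sing}\mathcal G$ and the zero set of $\lambda$ as a section of the vector bundle $\mathcal G^{**}$. Then the analytic set $Z$ has at most $-\chi(\mathcal G)$ isolated points.*

*Proof.* First let $\mu\ne0$ be a section of a vector bundle $V$ of rank $r$ on $T$. Let $\Gamma\geq 0$ be the largest divisor along which $\mu$ vanishes. We get an exact sequence
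$$0\to\mathcal O(\Gamma)\to V\to\mathcal Q\to0.$$
Locally the first map is given by $r$ functions without a common factor. Therefore $\mathcal Q$ is torsion-free of rank $r-1$. At an isolated zero of $\mu$ the fibre of $\mathcal Q$ has dimension $r$, so every such zero lies in $\operatorname{Sing}\mathcal Q$. By Riemann–Roch and (K), $\chi(\mathcal O(\Gamma))=\Gamma^2/2\le0$. Thus
$$\chi(V)\le\chi(\mathcal Q).\tag{4}$$

(a) We use induction on the rank, the case of rank zero being trivial. By (3) we may assume that $\mathcal G=V$ is a vector bundle. Suppose $\chi(V)>0$. Then $h^0(V)>0$ or $h^0(V^*)=h^2(V)>0$. Serre duality gives $\chi(V^*)=\chi(V)$, so we may assume that $V$ has a nonzero section. Now (4) and the induction hypothesis give $\chi(V)\le0$, a contradiction.

(b) If $\lambda=0$, then $Z=T$ and the claim follows from (a). Otherwise apply the construction above to $V=\mathcal G^{**}$ and $\mu=\lambda$. Using (3) for $\mathcal G$, then (4), then (3) for $\mathcal Q$, we obtain
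$$\chi(\mathcal G)\le\chi(\mathcal Q^{**})-\#\operatorname{Sing}\mathcal Q-\#\operatorname{Sing}\mathcal G .$$
Here $\chi(\mathcal Q^{**})\le0$ by (a). Every isolated point of $Z$ lies in $\operatorname{Sing}\mathcal Q\cup\operatorname{Sing}\mathcal G$, and the claim follows. ∎

## 3. Construction of the sprays

**Lemma 3.1.** *Let $(t,x)\mapsto\varphi_t(x)$ be an action of $\mathbb C^k$ on a complex manifold $Y$, and let $K\subset Y$ be closed. Let $\tau$ be a section of a vector bundle $W\to Y$ whose zero set $\Sigma$ is $\varphi$-invariant and contains $K$. Then there is a spray $(E,\pi,s)$ on $Y\setminus K$ such that, for every $x\notin\Sigma$, the space $ds_{0_x}(E_x)$ is the tangent space of the orbit through $x$.*

*Proof.* Put $E=\operatorname{Hom}(W,\mathcal O^k)|_{Y\setminus K}$ and
$$s(\xi)=\varphi_{\xi(\tau(x))}(x),\qquad\xi\in E_x .$$
If $x\in\Sigma\setminus K$, then $s(E_x)=\{x\}$. If $x\notin\Sigma$, then the orbit of $x$ misses $\Sigma$, and hence misses $K$. So $s$ takes values in $Y\setminus K$. For $x\notin\Sigma$ the linear map $E_x\to\mathbb C^k$, $\xi\mapsto\xi(\tau(x))$, is onto. This gives the last assertion. ∎

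**Proposition 3.2.** *The manifolds in Theorem A are subelliptic.*

*Proof.* By Lemma 2.2 there is a section $\sigma$ of a rank-two bundle $V\to T$ with zero set $\{0\}$.

(1) Write $G=T\times\mathbb C^{n-2}=\mathbb C^n/\Lambda$, where $\Lambda\subset\mathbb C^2\times\{0\}$. The coordinates $x_3,\dots,x_n$ are well defined functions on $G$.

Let $m=n+\#K$. Choose vectors $w_1,\dots,w_m\in\mathbb C^{n-1}\times\{1\}$ such that

- any $n$ of them are linearly independent;
- $w_i-w_j\notin\mathbb C\gamma$ for all $i\ne j$ and all $\gamma\in\Lambda$.

Such vectors exist: since $n-1\ge2$, these conditions exclude only countably many proper algebraic subsets of the space of choices.

Let $L_i\subset G$ be the image of the line $\mathbb Cw_i$. It is the kernel of the homomorphism
$$q_i\colon G\to G_0:=\{x_n=0\}=T\times\mathbb C^{n-3},\qquad q_i(x)=x-x_nw_i .$$
For $i\ne j$ we have $L_i\cap L_j=\{0\}$. Indeed, if $aw_i-bw_j\in\Lambda$, then the last coordinate gives $a=b$, and the second condition above gives $a=0$.

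The section $\sigma_0=(\sigma,x_3,\dots,x_{n-1})$ of $V\oplus\mathcal O^{n-3}$ over $G_0$ vanishes exactly at $0$. Therefore
$$\tau_i(x)=\bigotimes_{p\in K}\sigma_0\bigl(q_i(x-p)\bigr)$$
is a section of a vector bundle on $G$ with zero set $K+L_i$. Apply Lemma 3.1 to $\tau_i$ and the flow $x\mapsto x+tw_i$. We get a spray $s_i$ on $G\setminus K$ whose fibre derivative has image $\mathbb Cw_i$ at every point outside $K+L_i$.

Let $x\in G\setminus K$. For each $p\in K$, the nonzero element $x-p$ lies in at most one $L_i$. So $x\notin K+L_i$ for at least $n$ indices $i$. The corresponding vectors $w_i$ span $\mathbb C^n$. Thus $s_1,\dots,s_m$ dominate at $x$.

(2) Consider the three homomorphisms $T\times T\to T$ given by
$$q_1(y,y')=y,\qquad q_2(y,y')=y',\qquad q_3(y,y')=y-y'.$$
Apply Lemma 3.1 to the section $q_i^*\sigma$ and the translation action of the Lie algebra of $\ker q_i$. At a nonzero point of $T\times T$ at least two of the $q_i$ are nonzero. Any two of the three Lie algebras span $\mathbb C^4$. So the three sprays dominate everywhere. ∎

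**Proposition 3.3.** *The manifold $X$ in Theorem B is weakly subelliptic.*

*Proof.* The set where a given finite family dominates is open. By compactness, it therefore suffices to find a finite family dominating at a given point $(y_0,z_0)\in X$.

Choose $c\in\mathbb C^2$ with $y_0-c\notin D$. Put $F=S_{z_0}-c$ if $z_0\in\mathbb N$, and $F=\emptyset$ otherwise. Then $y_0-c\notin D\cup F$. Tensor the canonical section of $\mathcal O(D)$ with the section given by Lemma 2.2 for $F$. This gives a section $\sigma$ of a vector bundle on $T$ with zero set $D\cup F$.

Let $a\in\mathbb C^2$. By interpolation on a closed discrete subset of $\mathbb C$, there is an entire map $g\colon\mathbb C\to\mathbb C^2$ with
$$g(z_0)=c,\qquad g'(z_0)=a,\qquad g(j)=0\quad\text{for all }j\in\mathbb N\setminus\{z_0\}.$$
The flow
$$\varphi_t(y,z)=\bigl(y+g(z+t)-g(z),\,z+t\bigr)$$
on $T\times\mathbb C$ preserves the map $q(y,z)=y-g(z)\in T$. By construction,
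$$q(S)\subset D\cup F,\qquad q(y_0,z_0)\notin D\cup F.$$
Lemma 3.1, applied to $q^*\sigma$, gives a spray on $X$ whose fibre derivative at $(y_0,z_0)$ has image $\mathbb C\cdot(a,1)$. Three affinely independent choices of $a$ give a family dominating at $(y_0,z_0)$. ∎

## 4. The obstruction to a single dominating spray

In this section $G=\mathbb C^n/\Lambda'$ is a connected commutative complex Lie group, and $K\subset G$ is a closed analytic subset of codimension at least two. Put $X=G\setminus K$, which is connected. Fix $h\in\operatorname{Per}(G)$ and put $X_h=X\cap(X-h)$. This set is open and dense in $G$.

By (H1), every meromorphic function on $X$ extends to $G$, and is therefore invariant under translation by $h$. We first transfer this invariance to sections of an arbitrary vector bundle on $X$. The bundle itself need not be invariant.

**Lemma 4.1.** *Let $W$ be a vector bundle on $X$ and let $\mathcal V\subset H^0(X,W)$ be a finite-dimensional subspace. Put $N_x=\{\sigma\in\mathcal V:\sigma(x)=0\}$. Then $N_x=N_{x+h}$ for all $x$ in a dense open subset of $X_h$.*

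*Proof.* Let $\rho$ be the maximal rank of the evaluation maps $\mathcal V\to W_x$. We may assume $\rho>0$. This rank is attained on the complement $X^0$ of a proper analytic subset of $X$. On $X^0$ the annihilators $N_x^\perp\subset\mathcal V^*$ define a holomorphic map to the Grassmannian of $\rho$-planes.

Fix a Plücker coordinate that does not vanish identically on $X^0$, and divide the other Plücker coordinates by it. The resulting finitely many functions are meromorphic on all of $X$. To see this, write the evaluation map near any point of $X$ as a holomorphic matrix, and choose $\rho$ rows that are generically independent. Our functions are then quotients of maximal minors of these rows.

These functions are therefore invariant under translation by $h$. On the dense open subset of $X^0$ where the fixed Plücker coordinate is nonzero, their values determine $N_x$. So $N_x=N_{x+h}$ whenever both $x$ and $x+h$ lie in that subset. ∎

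**Proposition 4.2.** *Let $(E,\pi,s)$ be any spray on $X$. There is a dense set $R\subset X_h$ such that*
$$s(E_{x+h})=s(E_x)+h\qquad\text{for all }x\in R .$$

*Proof.* **Step 1: Taylor coefficients.** The map $s-\pi\colon E\to G$ vanishes on the zero section, which is a deformation retract of $E$. So it lifts to a map $\delta\colon E\to\mathbb C^n$ that vanishes on the zero section.

Expand the $n$ components of $\delta$ into homogeneous polynomials along the fibres, and list all the terms as $p_1,p_2,\dots$. Each $p_i$ is a global section of some $\operatorname{Sym}^{k_i}E^*$. The expansions converge on every fibre. Hence, for $v,v'\in E$, possibly in different fibres,
$$p_i(v)=p_i(v')\ \text{ for all }i\quad\Longrightarrow\quad s(v)-\pi(v)=s(v')-\pi(v').\tag{5}$$

**Step 2: solvability as a rank condition.** Let $\mathcal P_d=\bigoplus_{k=0}^d\operatorname{Sym}^kE^*$ be the vector bundle of polynomials of degree at most $d$ on the fibres of $E$. For $m,d\geq1$ put $d'=d+\max_{i\le m}k_i$. For $c\in\mathbb C^m$ define bundle maps
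$$M_{m,d}(c)\colon\mathcal P_d^{\oplus m}\to\mathcal P_{d'},\qquad (f_1,\dots,f_m)\mapsto\sum_{i=1}^m f_i\,(p_i-c_i),$$
$$M^+_{m,d}(c)\colon\mathcal P_d^{\oplus m}\oplus\mathcal O\to\mathcal P_{d'},\qquad (f,a)\mapsto M_{m,d}(c)f+a .$$
The constant polynomial $1$ lies in the image of $M_{m,d}(c)$ at $x$ exactly when these two maps have the same rank at $x$. By Hilbert's Nullstellensatz, the system
$$p_1(v)=c_1,\ \dots,\ p_m(v)=c_m\tag{6}$$
has no solution $v\in E_x$ if and only if, for some $d$, the maps $M_{m,d}(c)$ and $M^+_{m,d}(c)$ have the same rank at $x$.

**Step 3: the ranks are invariant, simultaneously for all $c$.** Fix $m,d,\ell$. The exterior power $\bigwedge^\ell M_{m,d}(c)$ is a section of a vector bundle on $X$ that does not depend on $c$. This section depends polynomially on $c$. As $c$ varies, it therefore stays in one finite-dimensional space of sections.

By Lemma 4.1 there is a dense open subset of $X_h$, *independent of $c$*, on which
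$$\textstyle\bigwedge^\ell M_{m,d}(c)\text{ vanishes at }x\iff\bigwedge^\ell M_{m,d}(c)\text{ vanishes at }x+h .$$
The same holds for $M^+_{m,d}$. Let $R$ be the intersection of all these open sets, over all $m,d,\ell$. It is dense by Baire's theorem.

For $x\in R$, each of the maps $M_{m,d}(c)$ and $M^+_{m,d}(c)$ has the same rank at $x$ as at $x+h$. By Step 2, for every $m$ and every $c$, the system (6) is solvable in $E_x$ if and only if it is solvable in $E_{x+h}$.

**Step 4: conclusion.** Let $x\in R$ and $v\in E_x$. By Step 3, the algebraic sets
$$A_m=\{v'\in E_{x+h}:\ p_i(v')=p_i(v)\text{ for all }i\le m\}$$
are nonempty. They form a decreasing sequence in a finite-dimensional vector space, so they stabilize and have a common point $v'$. By (5), $s(v')=s(v)+h$.

This proves $s(E_x)+h\subset s(E_{x+h})$. Exchanging the two fibres gives the opposite inclusion. ∎

**Proof of Theorem C.** Let $(E,\pi,s)$ be a dominating spray on $X$, let $h\in\operatorname{Per}(G)$, and let $q\in X$. Domination at $q$ implies that
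$$(\pi,s)\colon E\to X\times X$$
is a submersion at $0_q$. So its image contains a neighbourhood of $(q,q)$. In particular, $q\in s(E_x)$ for every $x$ near $q$.

Choose such an $x$ in the dense set $R$ of Proposition 4.2. Then
$$q+h\in s(E_{x+h})\subset X .$$
Thus $X+h\subset X$. The same holds for $-h$, so $K+h=K$. ∎

**Proof of Theorem A.** The manifolds are subelliptic by Proposition 3.2. For $G=T\times\mathbb C^{n-2}$ and for $G=T\times T$, the group $\operatorname{Per}(G)$ is infinite by Lemma 2.1. A nonempty finite set is not invariant under an infinite group of translations. By Theorem C, its complement is not elliptic. ∎

This proof shows where the two notions differ. A dominating spray reaches a given point from an open set of base points, and so from a point of $R$. Each spray of Proposition 3.2 reaches a given point only from a proper analytic subset, which may miss $R$.

## 5. The obstruction to a finite dominating family

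Let $T$, $D$, $S$ and $X$ be as in Theorem B. Put $G=T\times\mathbb C$, and let $z$ be the coordinate on the second factor.

**Proposition 5.1.** *For every spray $(E,\pi,s)$ on $X$ there is an integer $N$ such that*
$$ds_{0_x}(E_x)\subset\ker dz\qquad\text{for all }j>N\text{ and all }x\in(D\setminus S_j)\times\{j\}.$$

*Proof.* Let $r$ be the rank of $E$. Define a section $\lambda$ of $E^*$ by
$$\lambda_x(v)=dz\bigl(ds_{0_x}(v)\bigr),\qquad v\in E_x .$$
We must show that $\lambda$ vanishes on $(D\setminus S_j)\times\{j\}$ for all large $j$.

**Step 1: extension of the bundle.** By (H2), $E^*$ extends to a coherent sheaf on the threefold $G$. Passing to the double dual, we get a reflexive extension $\mathcal F$. Being a dual, $\mathcal F$ is locally the kernel of a map $\mathcal O^a\to\mathcal O^b$. So there are local exact sequences
$$0\to\mathcal F\to\mathcal O^a\to\mathcal I\to0,\qquad\mathcal I\subset\mathcal O^b.\tag{7}$$
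By (H1) and (7), $\lambda$ extends to a section of $\mathcal F$.

The sheaves $\mathcal F$ and $\mathcal I$ are torsion-free, hence flat over $\mathbb C$. Therefore (7) remains exact after restriction to $T\times\{j\}$. It follows that
$$\mathcal F_j=\mathcal F/(z-j)\mathcal F$$
is a torsion-free sheaf of rank $r$ on $T$. By (Gr), the number
$$N=-\chi(\mathcal F_j)$$
does not depend on $j$.

Let $Z_j\subset T$ be the analytic set that Lemma 2.3(b) associates with $\mathcal F_j$ and the restriction of $\lambda$. It has at most $N$ isolated points.

**Step 2: extension of the spray shows that $S_j\subset Z_j$.** Suppose $y\in S_j\setminus Z_j$, and put $p=(y,j)$. The fibre of $\mathcal F$ at $p$ equals the fibre of $\mathcal F_j$ at $y$, so it has dimension $r$. Hence $\mathcal F$ is free near $p$, and $\lambda(p)\ne0$.

Take a small ball $B$ around $p$ with $B\cap S=\{p\}$, and trivialize $\mathcal F$ on $B$. The spray then restricts to a map
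$$s\colon(B\setminus\{p\})\times\mathbb C^r\to X\subset G .$$
Its domain is simply connected, so it lifts to the universal cover $\mathbb C^3$ of $G$. By (H1) the lift extends across $\{p\}\times\mathbb C^r$. We obtain an extension $\tilde s\colon B\times\mathbb C^r\to G$.

By continuity, $\tilde s(x,0)=x$ and $\lambda_x=dz\circ\partial_v\tilde s(x,0)$ for all $x\in B$. Choose $e\in\mathbb C^r$ with $\lambda_p(e)\ne0$. Since $\partial_x\tilde s(p,0)$ is the identity, the implicit function theorem gives a germ of a curve $x(t)$ with
$$\tilde s\bigl(x(t),te\bigr)=p,\qquad x(0)=p,\qquad x'(0)=-\partial_v\tilde s(p,0)\,e\ne0 .$$
For small $t\ne0$ we have $x(t)\in B\setminus\{p\}\subset X$. So the original spray takes the value $p\notin X$, a contradiction.

**Step 3: counting.** Let $j>N$. The set $S_j\subset Z_j$ has $j$ points, so one of them is not isolated in $Z_j$. Then either $Z_j=T$, or $Z_j$ contains an irreducible curve through that point. By Lemma 2.1, the only irreducible curve through a point of $D$ is $D$ itself. In both cases $D\subset Z_j$.

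Outside $S_j$ the sheaf $\mathcal F_j$ is the restriction of the vector bundle $E^*$. Hence $\lambda$ vanishes on $(D\setminus S_j)\times\{j\}$. ∎

**Proof of Theorem B.** By Proposition 3.3, $X$ is weakly subelliptic. Given finitely many sprays on $X$, choose $j$ larger than all the corresponding integers in Proposition 5.1. At any point of the nonempty set $(D\setminus S_j)\times\{j\}$, all their fibre derivatives take values in $\ker dz$. So the family does not dominate there, and $X$ is not subelliptic.

The product $X\times\mathbb C^{n-3}$ is weakly subelliptic: use the sprays on $X$ together with translations in the second factor. Suppose it had an everywhere dominating finite family. Restricting the bundles to $X\times\{0\}$ and composing the sprays with the projection to $X$ would give such a family on $X$. Hence the product is not subelliptic. ∎

**Remark.** All our examples are noncompact and have dimension at least three. The arguments do not decide whether subellipticity implies ellipticity for surfaces, or for compact non-projective manifolds.
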